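# The Anderson–Fulton identities by comparing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Fulton proved an expansion formula for Schur-type determinants whose rows and columns carry arbitrary power series, and a companion formula for pfaffians. We give short, self-contained proofs of both in full generality. Each follows from the fact that an antisymmetric series is determined by its terms with decreasing exponents. For pfaffians, the key observation is that a version of this fact survives division by $\prod_{i<j}(t_i+t_j+zt_it_j)$. Neither proof uses the Cauchy–Binet formula, a straightening relation, or an induction on the shapes or the series.

## 1. The two identities

Fix $n\ge1$. The letters $\alpha,\beta,\kappa,\lambda,\mu,\nu,\rho$ denote elements of $\mathbb Z^n$. A *partition* is a weakly decreasing element of $\mathbb Z_{\ge0}^n$. Put $\bar\lambda_i=\lambda_i-i$.

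Write $\alpha\supset\beta$ if, for every $k$, the $k$th largest entry of $\alpha$ is at least the $k$th largest entry of $\beta$. This holds whenever $\alpha$ is entrywise at least some rearrangement of $\beta$.

Let $a^{(1)},\dots,a^{(n)}$, $b^{(1)},\dots,b^{(n)}$ and $c$ be power series in one variable over a commutative ring. The $k$th coefficient of a series $f$ is $f_k$, with $f_k=0$ for $k<0$. In [AF] all constant terms are $1$, but we do not need this.

### Determinants

Define

$$
\begin{aligned}
S_{\kappa/\rho}(acb)&=\det\big((a^{(i)}c\,b^{(j)})_{\bar\kappa_i-\bar\rho_j}\big),
&S_{\kappa/\lambda}(a)&=\det\big(a^{(i)}_{\bar\kappa_i-\bar\lambda_j}\big),\\
S_{\lambda/\mu}(c)&=\det\big(c_{\bar\lambda_i-\bar\mu_j}\big),
&S'_{\mu/\rho}(b)&=\det\big(b^{(j)}_{\bar\mu_i-\bar\rho_j}\big).
\end{aligned}
$$

**Theorem A** ([AF, Theorem 1.1]). *For all $\kappa,\rho\in\mathbb Z^n$,*

$$
S_{\kappa/\rho}(acb)=\sum_{\lambda,\mu}S_{\kappa/\lambda}(a)\,S_{\lambda/\mu}(c)\,S'_{\mu/\rho}(b),
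$$

*summed over weakly decreasing $\lambda,\mu$ with $\bar\kappa\supset\bar\lambda\supset\bar\mu\supset\bar\rho$.*

For weakly decreasing $\kappa$ and $\rho$, this range is $\kappa\supset\lambda\supset\mu\supset\rho$, as printed in [AF]. For other sequences the bars are needed (Remark 2).

### Pfaffians

Let $z$ be an element of the coefficient ring. For series $f,g$ and integers $p,q$, put

$$
\operatorname{Pf}_{p,q}(f,g)=\sum_{0\le r\le m\le q}e_{m,r}\,z^r f_{p+m-r}\,g_{q-m},
$$

where $e_{0,0}=1$ and $e_{m,r}=(-1)^m\big(\binom mr+\binom{m-1}r\big)$ for $m\ge1$.

For $I\subset\{1,\dots,n\}$, let $\operatorname{pf}_I(x_i;x_{ij})$ be the pfaffian of the skew-symmetric matrix with entries $x_{ij}$ for $i<j$ in $I$. When $|I|$ is odd, the matrix is first bordered by an initial row $(0,(x_i)_{i\in I})$ and the corresponding column. The empty pfaffian is $1$. Expansion along the first row gives the recursive definition used in [AF].

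For $\alpha\in\mathbb Z^n$, put

$$
I_k(\alpha)=\{i:\alpha_i=k\},\qquad
\varepsilon(\alpha)=(-1)^{\#\{i<j\,:\,\alpha_i<\alpha_j\}}.
$$

For $\lambda\in\mathbb Z^n$ and a partition $\mu$, the *skew pseudo-pfaffian* is

$$
\operatorname{Pf}_{\lambda/\mu}(a)=\sum_\alpha\varepsilon(\alpha)\prod_k
\operatorname{pf}_{I_k(\alpha)}\Big(a^{(i)}_{\lambda_i-k}\,;\,
\operatorname{Pf}_{\lambda_i-k,\lambda_j-k}(a^{(i)},a^{(j)})\Big), \tag{1}
$$

where $\alpha$ runs over the distinct rearrangements of $\mu$. Replacing each $a^{(i)}$ by $c$ defines $\operatorname{Pf}_{\lambda/\mu}(c)$, and replacing it by $a^{(i)}c$ defines $\operatorname{Pf}_{\lambda/\mu}(ac)$.

**Theorem B** ([AF, Theorem 4.5]). *For every $\lambda\in\mathbb Z^n$ and every partition $\nu$,*

$$
\operatorname{Pf}_{\lambda/\nu}(ac)=\sum_\mu\operatorname{Pf}_{\lambda/\mu}(a)\,\operatorname{Pf}_{\mu/\nu}(c),
$$

*summed over partitions $\mu$. A term vanishes unless $\nu_i\le\mu_i\le\max_{j\ge i}\lambda_j$ for all $i$.*

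The last sentence gives the ranges stated in [AF]: one has $\mu\supset\nu$ and $\mu_1\le\max_j\lambda_j$, and also $\lambda\supset\mu$ when $\lambda$ is a partition. No relations are imposed on any of the series.

## 2. Previous proofs and what is new

**Previous proofs.** Anderson and Fulton prove Theorem A by induction on $\kappa$ and $\rho$. They build up the series one linear factor at a time, and finish with the algebraic independence of the elementary symmetric polynomials.

They also note that Theorem A follows from the Cauchy–Binet formula. One factors the matrix into three rectangular matrices and applies that formula twice. This is the simplest earlier proof known to me. It leaves the work to the quoted formula, which is itself a special case of Theorem A (Remark 1). Iwao [I, Example 3.3] uses free fermions and Wick's theorem to obtain the case where $b^{(j)}=1$, $\rho=0$ and $\kappa$ is a partition.

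For Theorem B, the only earlier proof known to me is the one in [AF]. It follows the same inductive scheme. Its base case also needs a straightening relation for $\operatorname{Pf}_{p,q}+\operatorname{Pf}_{q,p}$, applied inside the sums (1), and a further induction to sort $\lambda$.

Related formulas for classical skew $Q$-functions are due to Józefiak–Pragacz [JP] and Nimmo [N]. Okada [O] derives them from a pfaffian Cauchy–Binet formula. They concern strict partitions, whereas Theorem B has terms with repeated positive parts.

**What is new.** The identities belong to Anderson and Fulton. The contribution here is the two proofs.

- Theorem A is proved directly from the Leibniz formula, with no matrix factorization, no theorem about minors and no induction. The saving over the Cauchy–Binet route is modest, since the underlying multilinear algebra is the same. One coefficient comparison replaces both the proof of that formula and its two applications.
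- Theorem B is proved by the same method. The straightening relation, both inductions and the algebraic independence argument are all removed. They are replaced by a leading-term observation (Lemma 1) and a direct inspection of the generating function of (1).

**Sources of the method.** Expanding an antisymmetric series in alternants is classical; see [M, I.3]. So is encoding Schur's pfaffians by the kernel $(t_i-t_j)/(t_i+t_j)$; see [M, III.8], and [AF′, Appendix A] for a raising-operator version. When $z=0$ and the positive parts of $\mu$ are distinct, the function $F_\mu$ below is, up to sign, the numerator in Nimmo's formula [N]. Lemma 2(c) is modelled on the duality of Hall–Littlewood $P$- and $Q$-functions [M, III.4]. None of these results is assumed below.

**Conventions for the proofs.** Both theorems are polynomial identities over $\mathbb Z$. We may therefore take the coefficient ring $R$ to be the polynomial ring over $\mathbb Z$ in $z$ and the coefficients of the series.

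Write $t^\beta=t_1^{\beta_1}\cdots t_n^{\beta_n}$, and let $[t^\beta]F$ be the coefficient of $t^\beta$ in $F$. A series is *antisymmetric* if interchanging any two variables changes its sign. If a monomial occurs in such a series, its exponents are distinct, and all its rearrangements occur with the corresponding signs. Put

$$
A=\prod_{i=1}^n a^{(i)}(t_i),\qquad C=\prod_{i=1}^n c(t_i).
$$

Note that $C$ is symmetric.

## 3. Proof of Theorem A

Let $\Delta_\mu=\det\big(t_i^{\bar\mu_j}\big)$ and $B=\det\big(t_i^{\bar\rho_j}\,b^{(j)}(t_i)\big)$. When row $i$ of a determinant involves only $t_i$, the Leibniz formula lets us extract coefficients row by row. Hence

$$
\begin{aligned}
[t^{\bar\kappa}]\,ACB&=S_{\kappa/\rho}(acb),
&[t^{\bar\kappa}]\,A\Delta_\lambda&=S_{\kappa/\lambda}(a),\\
[t^{\bar\lambda}]\,C\Delta_\mu&=S_{\lambda/\mu}(c),
&[t^{\bar\mu}]\,B&=S'_{\mu/\rho}(b).
\end{aligned}
$$

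In an antisymmetric series $F$, group each monomial with its rearrangements. This gives $F=\sum_\mu([t^{\bar\mu}]F)\,\Delta_\mu$, summed over weakly decreasing $\mu$. Both $B$ and $C\Delta_\mu$ are antisymmetric, so

$$
CB=\sum_\mu S'_{\mu/\rho}(b)\,C\Delta_\mu
=\sum_{\lambda,\mu}S'_{\mu/\rho}(b)\,S_{\lambda/\mu}(c)\,\Delta_\lambda .
$$

All exponents that occur are at least $\min_j\bar\rho_j$, so these sums are finite in each total degree. Multiplying by $A$ and taking the coefficient of $t^{\bar\kappa}$ gives the identity.

For the range, a nonzero determinant has a nonzero Leibniz term, and all subscripts in that term are nonnegative. So a nonzero summand has $\bar\kappa\supset\bar\lambda\supset\bar\mu\supset\bar\rho$. ∎

## 4. Proof of Theorem B

We use three elementary properties of $\operatorname{pf}_I(x_i;x_{ij})$.

- **(P1)** It is a signed sum of products of entries, one for each splitting of $I$ into pairs and at most one singleton.
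- **(P2)** Interchanging two rows and the corresponding columns changes its sign.
- **(P3)** It equals $1$ if all $x_i$ and all $x_{ij}$ with $i<j$ equal $1$. Indeed, the first-row expansion then reads $1-1+\cdots+1$.

We work in the power series ring

$$
\mathcal O=R[[\,t_1,\ t_2/t_1,\ \dots,\ t_n/t_{n-1}\,]],
$$

an integral domain containing $R[[t_1,\dots,t_n]]$. The *weight* of $t^\beta$ is $\sum_i i\beta_i$, which is its degree in the displayed generators. With $\delta=(n-1,\dots,1,0)$, put

$$
D=\prod_{i<j}(t_i+t_j+zt_it_j)=t^\delta+\text{terms of higher weight}.
$$

Call $F\in\mathcal O$ *admissible* if $DF$ is an antisymmetric element of $R[[t_1,\dots,t_n]]$.

**Lemma 1.** *Every nonzero admissible series contains a monomial $t^\lambda$ with $\lambda$ a partition.*

*Proof.* Let $t^\lambda$ be a monomial of least weight in such a series $F$. Then $t^{\lambda+\delta}$ occurs in $DF$ and has least weight there. Its exponents are nonnegative and distinct, and all its rearrangements occur in $DF$. Interchanging two adjacent exponents that are in increasing order would lower the weight. So $\lambda+\delta$ is strictly decreasing, and $\lambda$ is a partition. ∎

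Next we write down the generating function of (1). For $i<j$, the geometric series and the binomial theorem give

$$
\begin{aligned}
K_{ij}:=\frac{t_i-t_j}{t_i+t_j+zt_it_j}
&=\Big(1-\frac{t_j}{t_i}\Big)\sum_{m\ge0}(-t_j)^m(t_i^{-1}+z)^m\\
&=\sum_{0\le r\le m}e_{m,r}\,z^r\,t_i^{\,r-m}t_j^{\,m}\ \in\mathcal O.
\end{aligned}\tag{2}
$$

For a partition $\mu$, with $\alpha$ running over its distinct rearrangements, define

$$
G_\alpha=t^\alpha\prod_k\operatorname{pf}_{I_k(\alpha)}(1;K_{ij}),
\qquad
F_\mu=\sum_\alpha\varepsilon(\alpha)\,G_\alpha .
$$

By (P1) and (2), the monomials of $G_\alpha$ have the following form.

> **(∗)** Each monomial of $G_\alpha$ is $t^\alpha$ times a product, possibly empty, of factors $t_i^{-p}t_j^{\,q}$ with $q\ge1$ and $0\le p\le q$. The factors correspond to disjoint pairs $i<j$ with $\alpha_i=\alpha_j$.

**Lemma 2.** *Let $\mu$ be a partition.*

*(a) For every $\lambda\in\mathbb Z^n$, we have $[t^\lambda]\,AF_\mu=\operatorname{Pf}_{\lambda/\mu}(a)$.*

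*(b) The series $F_\mu$ is admissible.*

*(c) If $\lambda$ is a partition, then $[t^\lambda]F_\mu$ is $1$ for $\lambda=\mu$ and $0$ otherwise.*

*Proof.* (a) By (2), for all integers $p,q$,

$$
[t_i^pt_j^q]\,f(t_i)g(t_j)K_{ij}=\operatorname{Pf}_{p,q}(f,g).
$$

Expand $AG_\alpha$ by (P1). Each term is a signed product of factors in disjoint sets of variables. A singleton $i$ in $I_k(\alpha)$ contributes $t_i^ka^{(i)}(t_i)$, and a pair $i<j$ contributes $t_i^kt_j^ka^{(i)}(t_i)a^{(j)}(t_j)K_{ij}$. Extracting the coefficient of $t^\lambda$ factor by factor gives (1).

(b) Each $K_{ij}$ appears at most once in each term of $F_\mu$, so $DF_\mu$ is a polynomial. Since $D$ is symmetric, it suffices to show that the rational function $F_\mu$ changes sign under each adjacent transposition $s=(i\ \,i{+}1)$.

If $\alpha_i=\alpha_{i+1}$, then $sG_\alpha=-G_\alpha$ by (P2), because the fraction in (2) is antisymmetric in its two variables. If $\alpha_i\ne\alpha_{i+1}$, then $s$ is order-preserving on each set $I_k(\alpha)$. In that case $sG_\alpha=G_{s\alpha}$, while $\varepsilon(s\alpha)=-\varepsilon(\alpha)$. Summing over $\alpha$ gives $sF_\mu=-F_\mu$.

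(c) By (∗), any monomial $t^\beta\ne t^\alpha$ of $G_\alpha$ has $\beta_i\le\alpha_i=\alpha_j<\beta_j$ for some $i<j$, so $\beta$ is not a partition. The coefficient of $t^\alpha$ in $G_\alpha$ is $1$ by (P3), since each $K_{ij}$ has constant term $1$. Finally, $\alpha$ is a partition only when $\alpha=\mu$. ∎

*Proof of Theorem B.* We claim that

$$
CF_\nu=\sum_\mu\operatorname{Pf}_{\mu/\nu}(c)\,F_\mu, \tag{3}
$$

summed over all partitions $\mu$. By (∗), the monomials of $F_\mu$ have total degree at least $\mu_1+\dots+\mu_n$ in the $t_i$. So the sum is finite in each degree and converges in $\mathcal O$.

Both sides of (3) are admissible, by Lemma 2(b) and the symmetry of $C$. For every partition $\beta$, the coefficient of $t^\beta$ on each side is $\operatorname{Pf}_{\beta/\nu}(c)$. On the left this is Lemma 2(a) with every $a^{(i)}$ replaced by $c$, and on the right it is Lemma 2(c). Applying Lemma 1 to the difference proves (3).

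Now multiply (3) by $A$ and take the coefficient of $t^\lambda$. By Lemma 2(a), the result is the required identity.

For the range, suppose $\operatorname{Pf}_{\lambda/\mu}(a)\neq0$. By Lemma 2(a), for some rearrangement $\alpha$ of $\mu$, the series $G_\alpha$ contains a monomial $t^\beta$ with $\beta\le\lambda$ entrywise. By (∗), for each $i$ there is $j\ge i$ with $\beta_j\ge\alpha_i$: take the larger member of the pair containing $i$, or $j=i$ if there is no such pair. Thus

$$
\alpha_i\le\max_{j\ge i}\lambda_j\qquad\text{for all }i.
$$

The right side is weakly decreasing in $i$, so sorting $\alpha$ gives $\mu_i\le\max_{j\ge i}\lambda_j$. The same argument shows that $\operatorname{Pf}_{\mu/\nu}(c)\ne0$ forces $\nu_i\le\max_{j\ge i}\mu_j=\mu_i$. ∎

## 5. Remarks on the statements

These remarks are not used in the proofs.

**Remark 1 (Theorem A contains Cauchy–Binet).** Let $X$ be an $n\times N$ matrix and $Y$ an $N\times n$ matrix. Take $c=1$, all $\bar\kappa_i=N+1$, all $\bar\rho_j=0$, and

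$$
a^{(i)}(u)=1+\sum_{r=1}^NX_{ir}u^{N+1-r},\qquad
b^{(j)}(u)=1+\sum_{r=1}^NY_{rj}u^r .
$$

The left side of Theorem A is $\det(XY)$. On the right, a term vanishes unless $\lambda=\mu$ and all entries of $\bar\lambda$ lie in $\{1,\dots,N\}$. The remaining terms are the products of corresponding $n\times n$ minors of $X$ and $Y$. So any self-contained proof of Theorem A, including the one in §3, also proves the Cauchy–Binet formula.

**Remark 2 (the range in Theorem A).** Take $\kappa=(0,2)$, $\rho=(1,1)$ and all series equal to $1$. Then $S_{\kappa/\rho}=-1$, although $\kappa\not\supset\rho$. For unordered sequences, the containments must therefore be read on $\bar\kappa$ and $\bar\rho$. This agrees with the proof in [AF], which begins by sorting those two sequences.

**Remark 3 (the sign in (1)).** In [AF] the sign of a rearrangement is described by the least number of transpositions that sort it. These must be adjacent transpositions, which gives $\varepsilon(\alpha)$. For example, with $\lambda=(0,0,1)$, $\nu=(0,0,0)$, all $a^{(i)}=1$ and $c_0=1$, Theorem B reads $c_1=\varepsilon(0,0,1)\,c_1$. This forces the sign $+1$.
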